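# Shape-preserving and shape-changing exact solutions to the nonlinear Schrödinger equation with time-dependent coefficients

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the cubic-quintic nonlinear Schrödinger equation with time-dependent dispersion, nonlinearity, self-steepening and self-frequency shift. With no assumption on the phase and no trial equation, we classify all bounded solutions whose intensity evolves by translation and power-conserving dilation, together with the coefficients they require. This gives a necessary and sufficient condition for the existence of a self-similar pulse. We also construct closed-form solutions that change shape: a doubly localized wave with rational intensity, a spatially periodic breather and a pulsating kink. For their coefficients, similarity and gauge transformations cannot reduce the equation to one with constant coefficients.

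## I. Introduction

The nonlinear Schrödinger equation (NLSE) governs wave envelopes in optics, plasmas and fluids. For intense ultrashort pulses, quintic and derivative terms must be added to it, and exact solutions become harder to find.

For constant coefficients, chirped travelling waves of the extended equation are given by elliptic functions and their limits [1–3]. Rogue waves are known for the integrable family of Kundu [4,5].

Variable coefficients are usually treated by a travelling-wave ansatz [6], or by a similarity transformation to an autonomous equation [7–10]. Both methods give sufficient conditions on the coefficients, and both reproduce profiles of an autonomous equation. A symmetry classification is available when the derivative terms are absent [11].

We consider

$$iq_t+f(t)q_{xx}+g(t)\left(|q|^2+\sigma|q|^4\right)q=ih(t)\left(|q|^2q\right)_x+ip(t)\left(|q|^2\right)_xq, \tag{1}$$

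where $f,g,h,p$ are smooth real functions and $\sigma$ is a real constant. Green and Biswas [12] and Triki and Wazwaz [13] found solitons of Eq. (1). Mai and Li [14] extended these to elliptic, solitary and rational waves. Their solutions have constant width and a phase linear in $x$. They require $3h+2p=0$, with $g$ and $h$ proportional to $f$, so that a change of time makes Eq. (1) autonomous.

We go beyond these results in two directions.

1. We replace sufficient conditions by a classification. Theorems 1 and 2 give every bounded shape-preserving solution, with arbitrary phase, width and centre. Theorem 3 decides exactly which equations (1) with $\sigma\ne0$ carry a self-similar pulse.
2. Theorem 4 gives explicit shape-changing solutions. To our knowledge, they are the first for instances of Eq. (1) that similarity and gauge transformations cannot make autonomous.

Section II reduces Eq. (1) and proves that the reduction loses no solutions. Section III derives the coefficients and the solutions. Section IV concludes.

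## II. Reduction method

All solutions are smooth for $x\in\mathbb R$ and $t$ in an open interval on which $f\neq0$. Put

$$\tau=\int f\,dt,\quad G=\frac gf,\quad H=\frac hf,\quad \gamma=\frac{3h+2p}{4f},\quad b=\sigma G+\gamma H-\gamma^2. \tag{2}$$

A dot denotes $d/d\tau$. Let $\rho=|q|^2$ and $j=\operatorname{Im}(\bar qq_x)-\gamma\rho^2$. Eq. (1) gives $\rho_\tau+2j_x=0$, so there is a function $M$ with $M_x=\rho$ and $M_\tau=-2j$.

We apply Kundu's gauge transformation [4] with a time-dependent parameter, $q=\psi e^{i\gamma M}$. Then $j=\operatorname{Im}(\bar\psi\psi_x)$. By the identity $\rho\psi_x=(\rho_x/2+ij)\psi$, Eq. (1) is equivalent to

$$i\psi_\tau+\psi_{xx}+\left(G\rho+b\rho^2+Hj-\dot\gamma M\right)\psi=0. \tag{3}$$

We call $q$ *shape-preserving* if

$$|q|^2=\frac{R(\xi)}{L(\tau)},\qquad \xi=\frac{x-X(\tau)}{L(\tau)}, \tag{4}$$

where $L>0$ and $X$ are smooth, and $R$ is bounded and nonconstant.

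Let $N'=R$. Then $M-N(\xi)$ depends only on $\tau$, and we write its derivative as $-2\kappa(\tau)/L^2$. It follows that $j=R(\dot L\xi+\dot X)/(2L)+\kappa/L^2$. Define $\phi$ by the lens transformation $q=L^{-1/2}\phi(\xi,\tau)e^{i\Theta}$, where

$$\Theta=\gamma N+\frac{L\dot L}4\xi^2+\frac{L\dot X}2\xi+\int\left(\frac{\dot X^2}4+\frac{(H-2\gamma)\kappa}{L^2}\right)d\tau. \tag{5}$$

Substitution in Eq. (3) gives

$$iL^2\phi_\tau+\phi_{\xi\xi}=W\phi,\qquad |\phi|^2=R,\qquad \operatorname{Im}(\bar\phi\phi_\xi)=\kappa, \tag{6}$$

with

$$W=c_1\xi+c_2\xi^2+c_3N-(c_4+c_5\xi)R-bR^2,$$

$$c_1=\frac{L^3\ddot X}2,\quad c_2=\frac{L^3\ddot L}4,\quad c_3=L^2\dot\gamma,\quad c_4=L\Big(G+\frac{H\dot X}2\Big),\quad c_5=\frac{HL\dot L}2. \tag{7}$$

So far $\kappa$, $b$ and the $c_i$ may depend on time. We now prove that they cannot.

Where $R>0$, write $\phi=\sqrt R\,e^{i\theta}$, so that $\theta_\xi=\kappa/R$. Divide the first equation in (6) by $\phi$ and differentiate the real part in $\xi$:

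$$\frac{R'''}{2R}-\frac{R'R''}{R^2}+\frac{R'^3}{2R^3}=\kappa^2(R^{-2})'+\frac{L^2\dot\kappa}R+c_1+2c_2\xi+(c_3-c_5)R-(c_4+c_5\xi+2bR)R'. \tag{8}$$

Subtracting Eq. (8) at two times gives

$$\delta(R^{-2})'+\frac{d_0}R+d_1+d_2\xi+d_3R+(d_4+d_5\xi+d_6R)R'=0. \tag{9}$$

Here $\delta,d_0,\dots,d_6$ are the respective increments of $\kappa^2,\ L^2\dot\kappa,\ c_1,\ 2c_2,\ c_3-c_5,\ -c_4,\ -c_5,\ -2b$.

**Lemma 1.** *The function $\kappa$ is constant.*

*Proof.* If $R$ has a zero, then $\kappa\equiv0$ by (6). Let $R>0$, and suppose that $\delta\ne0$ for some pair of times. Fix Eq. (8) at the first of them. This equation shows that $R$ is real analytic.

If $d_1=\dots=d_6=0$, Eq. (9) makes $1/R$ affine. Being positive on $\mathbb R$, it would be constant. Hence $d_1,\dots,d_6$ are not all zero. Define the real number $w_*$ as $-d_4/d_5$ if $d_5\neq0$, as $-d_1/d_2$ if $d_5=0\neq d_2$, and as $0$ otherwise.

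*Claim.* A convergent Puiseux series in $z=\xi-w$, with $w\in\mathbb C\setminus\{w_*\}$, that solves both (8) and (9) is holomorphic at $w$.

Let $\alpha$ be the leading exponent of the series.

- If $\alpha>0$, the first term of (9) has order $z^{-2\alpha-1}$ and dominates all the others. This is impossible.
- If $\alpha<0$, the left side of (8) is asymptotic to $\frac12\alpha(2-\alpha)z^{-3}$ and the right side is $O(|z|^{2\alpha-1})$. Thus $\alpha\le-1$, and the first two terms of (9) tend to zero. The orders $z^{2\alpha-1}$ and $z^{\alpha-1}$ in (9) give in turn $d_6=0$ and $d_4+d_5w=0$. If $d_5=0$, then $d_4=0$, and the orders $z^\alpha$ and $z^0$ give $d_3=0$ and $d_1+d_2w=0$. In either case $w=w_*$, which was excluded.
- If $\alpha=0$ and $\beta$ is the least noninteger exponent that occurs, then $R'''/(2R)$ contains a term $z^{\beta-3}$. Every other noninteger exponent in (8) is larger, so no such $\beta$ exists.

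This proves the claim.

Suppose first that $R$ is an algebraic function. Its continuations solve (8) and (9) and have only Puiseux singularities. By the claim and the monodromy theorem, $R$ extends holomorphically to both half-planes. It is therefore an entire algebraic function, hence a polynomial. A nonconstant polynomial is unbounded, which is a contradiction.

Suppose next that $R$ is not algebraic. Eq. (9) reads

$$R'=F(\xi,R),\qquad F=R^2\,\frac{d_0+(d_1+d_2\xi)R+d_3R^2}{2\delta-(d_4+d_5\xi)R^3-d_6R^4}\not\equiv0.$$

Eliminating the derivatives from (8) leaves a rational relation between $\xi$ and $R$, which must be an identity. So every local solution of $R'=F$ solves both (8) and (9).

We now use the classical argument on movable singularities [15]. Write $F$ in lowest terms. Choose $w\neq w_*$ at which its numerator and denominator, as polynomials in $R$, keep their degrees and have no common root.

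- If the denominator depends on $R$, then $1/F$ is holomorphic and vanishes at some point $(w,R_0)$. Solving $d\xi/dR=1/F$ through this point and inverting gives a Puiseux solution branched at $w$.
- Otherwise $F$ is a polynomial in $R$, and it is divisible by $R^2$ because $\delta\neq0$. With $Y=1/R$, the equation $d\xi/dY=-1/(Y^2F)$ is regular at $(w,0)$. Inversion gives a Puiseux solution unbounded at $w$.

Both cases contradict the claim. Hence $\kappa^2$ is constant, and so is $\kappa$. ∎

**Lemma 2.** *The functions $c_1,\dots,c_5$ and $b$ are constant.*

*Proof.* Now $\delta=d_0=0$ in (9). Take a component of $\{R>0\}$. If it is bounded, then $R=R'=0$ at both ends, so $d_1+d_2\xi$ vanishes at two points. If it is unbounded, integrating (9) gives $d_2\xi^2=O(|\xi|)$. In both cases $d_2=0$.

Let $J$ be a maximal interval on which $R'\ne0$. Then $R>0$ on $J$, and $R$ has distinct finite limits $R_\pm$ at its ends. At a finite end, $R'=0$. At an infinite end, $R'$ is integrable, so $\xi R'\to0$ along a sequence. Thus $d_1+d_3R_\pm=0$, which gives $d_1=d_3=0$.

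It follows that $d_4+d_5\xi+d_6R=0$ on $J$. If $d_6\neq0$, then $R'$ is a nonzero constant on $J$, so $J=\mathbb R$ and $R$ is unbounded. Therefore $d_4=d_5=d_6=0$. ∎

These lemmas give the complete reduction.

**Theorem 1.** *If $q$ is a shape-preserving solution of Eq. (1), then $c_1,\dots,c_5,b$ are constant and*

$$q=L^{-1/2}\,\Phi(\xi)\exp i\Big(\Theta+c_0\int L^{-2}d\tau\Big), \tag{10}$$

*where $c_0$ is a real constant, $\kappa=\operatorname{Im}(\bar\Phi\Phi')$, and*

$$\Phi''=\left[c_0+c_1\xi+c_2\xi^2+c_3N-(c_4+c_5\xi)|\Phi|^2-b|\Phi|^4\right]\Phi,\qquad N'=|\Phi|^2. \tag{11}$$

*Conversely, if $c_1,\dots,c_5,b$ are constant, every solution of (11), bounded or not, gives a solution (10) wherever it is defined.*

*Proof.* By the lemmas, $\kappa$ and $W$ do not depend on $\tau$. On a component of $\{R>0\}$ we therefore have $\phi=\Phi(\xi)e^{i\vartheta(\tau)}$. Eq. (6) shows that $L^2\dot\vartheta$ is a constant $c_0$ and that $\Phi''=(c_0+W)\Phi$.

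Extend $\Phi$ to $\mathbb R$ as a solution of this linear equation. Its zeros are simple and do not accumulate. At a finite end of the component, $\phi_\xi=\Phi'e^{i\vartheta}\neq0$, so there is an adjacent component. Continuity of $\phi_\xi$ gives it the same $\vartheta$, and uniqueness gives it the same $\Phi$. Repeating this step covers $\mathbb R$.

For the converse, take $M=N-2\kappa\int L^{-2}d\tau$ and reverse the substitutions. ∎

## III. Exact solutions to equation (1)

### 3.1 Shape-preserving solutions

The known travelling waves correspond to $L=1$, $X=v\tau$ and constant $\gamma$. Eq. (11) then has the first integral

$$R'^2=-4\kappa^2+4eR+4c_0R^2-2c_4R^3-\tfrac43bR^4, \tag{12}$$

with $e$ constant. This quartic equation is solved in [2,3]. The solutions of [14] form the subcase in which $\kappa=\gamma=0$ and $G,H$ are constant.

To find all the possibilities, put $\Lambda=L^2$. Then $16c_2=2\Lambda\ddot\Lambda-\dot\Lambda^2$, whose derivative is $2\Lambda\dddot\Lambda$. So $c_2$ is constant exactly when $\Lambda$ is a polynomial of degree at most two. We may translate $x$ and $\tau$, and replace $(L,X)$ by $(\lambda L,X+\lambda' L)$ for constants $\lambda>0$ and $\lambda'$. There are three cases, according to the complex zeros of $\Lambda$.

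**Case 1: $\Lambda$ is constant.** Here $c_2=c_5=0$, and (2) and (7) become

$$L=1,\quad X=c_1\tau^2+v\tau,\quad \gamma=\gamma_0+c_3\tau,\quad G=c_4-\tfrac12H\dot X,$$

$$\left(\gamma-\tfrac12\sigma\dot X\right)H=\gamma^2+b-\sigma c_4.$$

If $2\gamma\not\equiv\sigma\dot X$, the last relation determines $H$. If $2\gamma\equiv\sigma\dot X$, then $\gamma$ is constant and $H$ is an arbitrary function.

**Case 2: $\Lambda$ has a double zero.** Solving (7) gives

$$L=|\tau|,\quad X=v\tau+\frac\nu\tau,\quad \gamma=\gamma_0+\frac{\gamma_1}\tau,\quad H=\frac\eta\tau,\quad G=\frac{g_1}\tau+\frac{\nu\eta}{2\tau^3},$$

with $c_2=0$, $c_3=-\gamma_1$ and $c_5=\eta/2$. The function $b$ is constant exactly when its coefficients of $\tau^{-3},\tau^{-2},\tau^{-1}$ vanish:

$$\sigma\nu\eta=0,\qquad \gamma_1(\gamma_1-\eta)=0,\qquad \sigma g_1=\gamma_0(2\gamma_1-\eta). \tag{13}$$

Then $b=-\gamma_0^2$.

**Case 3: $\Lambda$ has one or two simple zeros.** Here $c_2\neq0$, so adding a multiple of $L$ to $X$ makes $c_1=0$. Then

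$$X=v\tau,\qquad H=\frac{4c_5}{\dot\Lambda},\qquad G=\frac{c_4}L-\frac{vH}2.$$

The function $\gamma=\gamma_0+c_3\int d\tau/\Lambda$ solves $\gamma^2-H\gamma+b-\sigma G=0$, so it is algebraic. The integral has logarithmic singularities, so $c_3=0$ and $\gamma$ is constant.

Now $b+\gamma^2=\sigma c_4/L+(\gamma-\sigma v/2)H$. Since $H$ is rational and $L$ is not, $b$ is constant exactly when

$$\sigma c_4=0\quad\text{and}\quad(2\gamma-\sigma v)H\ \text{ is constant}.$$

We have proved the following.

**Theorem 2.** *Up to the normalizations above, every shape-preserving solution of Eq. (1) is given by (10) and (11) in one of Cases 1–3. In each case, every solution of (11) gives a solution of Eq. (1).*

### 3.2 Self-similar pulses

A *self-similar pulse* is a nonzero solution for which $q$ and $q_x$ are square integrable at each time and $|q|^2=A(\tau)R(\xi)/L$. The smooth factor $A>0$ is arbitrary.

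**Theorem 3.** *Let $\sigma\ne0$. Eq. (1) has a self-similar pulse if and only if $\gamma$ is constant and one of the following holds.*

*(a) The functions $b$ and $c_4=G+vH/2$ are constant for some real $v$, and $c_4>0$ or $b>0$.*

*(b) $\sigma G+\gamma H=0$ and $H=\eta/(\tau-\tau_0)$ for constants $\eta,\tau_0$, where $\eta=0$ is allowed.*

*Proof of necessity.* Write $M=AN+m(\tau)$, so that

$$2j=\rho(\dot L\xi+\dot X)-\dot AN-\dot m.$$

Since $|j|+\rho$ is integrable, $|j|+|x|\rho\to0$ along sequences tending to $\pm\infty$. Thus $\dot AN(\pm\infty)+\dot m=0$, which gives $\dot A=\dot m=0$.

We may therefore take $A=1$ and apply Theorem 1 with $\kappa=0$. Up to a constant phase, $\Phi$ is a real function $U$. Both $U$ and $U'$ are square integrable, $N$ is bounded, and $R\to0$ at infinity. Define

$$\mathcal E=U'^2-(c_0+c_1\xi+c_2\xi^2+c_3N)R+\tfrac12(c_4+c_5\xi)R^2+\tfrac13bR^3.$$

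Eq. (11) gives

$$\mathcal E'=-(c_1+2c_2\xi)R+\left(\tfrac12c_5-c_3\right)R^2, \tag{14}$$

$$\mathcal E+\tfrac12R''=2U'^2-\tfrac12(c_4+c_5\xi)R^2-\tfrac23bR^3. \tag{15}$$

Suppose that $c_1\xi+c_2\xi^2\to-\infty$ as $\xi\to+\infty$. For large $\xi$, $\mathcal E$ is then positive, and it is nondecreasing by (14). But (15) gives $\int_0^T\mathcal E\,d\xi=-\frac12R'(T)+o(T)$, and $R'$ is integrable. This is a contradiction, and the same argument applies at $-\infty$. Hence either $c_2>0$ or $c_1=c_2=0$.

If $c_2>0$, we are in Case 3 with $\Lambda$ quadratic. Then $H=\eta/(\tau-\tau_0)$, $c_4=0$ and $\eta(2\gamma-\sigma v)=0$. This gives (b).

If $c_1=c_2=0$, then $\mathcal E\to0$ along sequences tending to $\pm\infty$, so (14) gives $c_5=2c_3$. In Case 1 this forces $c_3=0$. In Case 2 it reads $\eta=-4\gamma_1$, and (13) forces $\gamma_1=\eta=g_1=0$. In both cases $\mathcal E\equiv0$, that is,

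$$U'^2=R\left(c_0-\tfrac12c_4R-\tfrac13bR^2\right).$$

Decay requires $c_0\geq0$, and the bracket vanishes at the maximum of $R$. Since $U$ is nonconstant, it follows that $c_4>0$ or $b>0$. This excludes Case 2, where now $c_4=0$ and $b\le0$. Case 1 gives (a).

*Proof of sufficiency.* Under (a), for small $c_0>0$, Eq. (12) with $\kappa=e=0$ has the familiar soliton

$$R=\frac{4c_0}{c_4+\sqrt{c_4^2+16bc_0/3}\,\cosh(2\sqrt{c_0}\,\xi)}.$$

Under (b), take $v=2\gamma/\sigma$ and $\Lambda=1+4(\tau-\tau_0)^2$. Eq. (11) becomes

$$P(c_0,U):=-U''+(\xi^2+c_0)U-2\eta\xi U^3+\gamma^2U^5=0.$$

The map $P$ is smooth from the real functions with $U''$ and $(1+\xi^2)U$ square integrable into the square integrable functions, and $P(c_0,0)=0$.

The Crandall–Rabinowitz theorem [16] gives nonzero solutions near $(c_0,0)$ under two conditions. The kernel of $P_U(c_0,0)$ must be spanned by one vector $U_0$. Its range must have codimension one and must not contain $P_{c_0U}(c_0,0)U_0$.

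Both conditions hold at $c_0=-1$ with $U_0=e^{-\xi^2/2}$. This is the simple ground state of the harmonic oscillator, the range is its orthogonal complement, and $P_{c_0U}U_0=U_0$. Formula (10) then gives a pulse. ∎

### 3.3 Shape-changing solutions

Let $\sigma\ne0$, and let $\gamma$, $\omega$ and $r\neq0$ be real constants. Suppose that

$$i\Psi_\tau+\Psi_{xx}=0,\qquad rD_x=|\Psi|^2,\qquad rD_\tau=-2\operatorname{Im}(\bar\Psi\Psi_x),\qquad D>0. \tag{16}$$

Put $\psi=\Psi D^{-1/2}e^{i\omega\tau}$ and $M=r\ln D$. Then $\rho=rD_x/D$, $j=-rD_\tau/(2D)$, and

$$i\psi_\tau+\psi_{xx}+\Big(\omega+\frac{\rho_x}r+\frac{\rho^2}{4r^2}\Big)\psi=0.$$

This is the known linearization of the Eckhaus equation, from which explicit solutions of that equation follow [17]. Its real term $\rho_x/r$ does not occur in Eq. (3). Our observation is that time-dependent self-steepening can reproduce this term exactly.

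Indeed, $\rho_x/r=D_{xx}/D-\rho^2/r^2$. So $\psi$ solves Eq. (3) with $b=-3/(4r^2)$ and a constant $G=G_0$ whenever

$$D_{xx}+\omega D=rG_0D_x-\tfrac12rH(\tau)D_\tau. \tag{17}$$

A Galilean boost with velocity $v$ replaces $j$ by $j+v\rho/2$, and hence $G_0$ by $G=G_0-vH/2$. The relation for $b$ in (2) then holds if

$$v=\frac{2\gamma}\sigma,\qquad \gamma^2=\sigma G_0+\frac3{4r^2}. \tag{18}$$

Under (16)–(18), and with $y=x-v\tau$, Eq. (1) has the solution

$$q=\Psi(y,\tau)\,D(y,\tau)^{-1/2+i\gamma r}\exp i\left(\tfrac12vx+\left(\omega-\tfrac14v^2\right)\tau\right). \tag{19}$$

It remains to solve (16) and (17) together. Let $a,r>0$, and let $k$ be real or purely imaginary with $k^2<a^2$. Define

$$\varepsilon=\sqrt{1-\frac{k^2}{a^2}},\qquad Z=\frac{\cosh ky-\varepsilon\cos ak\tau}{k^2},\qquad S(z)=\cosh\frac{kz}2+\frac{a(1+\varepsilon)}k\sinh\frac{kz}2.$$

At $k=0$, all formulas are understood as limits. In every case $Z>0$, and $S$ is real on the real axis. The addition formulas and differentiation give

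$$|S(y+ia\tau)|^2=a(1+\varepsilon)(aZ+Z_y),\qquad Z_{yy}=k^2Z+\frac ka\cot(ak\tau)\,Z_\tau. \tag{20}$$

Take

$$\Psi=\sqrt{\frac r{a(1+\varepsilon)}}\;e^{ay/2+i(a^2+k^2)\tau/4}\,S(y+ia\tau),\qquad D=e^{ay}Z.$$

The first equation in (16) follows from $S''=k^2S/4$, and the second from (20). The two sides of the third have the same spatial derivative and vanish as $y\to-\infty$, so it holds as well. The second identity in (20) gives (17) with $\omega=a^2-k^2$, $G_0=2a/r$ and $H=-2k\cot(ak\tau)/(ar)$. This proves the following.

**Theorem 4.** *Let $\sigma\neq0$, $\gamma^2=2\sigma a/r+3/(4r^2)$ with $\gamma$ real, and $v=2\gamma/\sigma$. Let*

$$h=-\frac{2k}{ar}\cot(ak\tau)\,f,\qquad g=\frac{2a}rf-\frac v2h,\qquad p=2\gamma f-\frac32h. \tag{21}$$

*On any time interval where $k\cot(ak\tau)$ is finite, Eq. (1) has the smooth bounded solution*

$$q=\sqrt{\frac r{a(1+\varepsilon)}}\;S(y+ia\tau)\,Z^{-1/2+i\gamma r}\exp i\Big(\gamma ray+\frac{vx}2+\frac{5a^2-3k^2-v^2}4\,\tau\Big). \tag{22}$$

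Admissible parameters exist for every $\sigma\ne0$. Any $a,r>0$ will do if $\sigma>0$, and we need $ar\le3/(8|\sigma|)$ if $\sigma<0$. The return from $\tau$ to $t$ uses only the chain rule, so here $f$ may vanish or change sign.

The intensity is $r(a+Z_y/Z)$, and there are three types.

**Pulsating kink ($0<k<a$).** The intensity joins the levels $r(a\mp k)$ and is periodic in $\tau$ at fixed $y$:

$$|q|^2=r\left(a+\frac{k\sinh ky}{\cosh ky-\varepsilon\cos ak\tau}\right).$$

**Spatially periodic breather ($k=i\mu$).** The modulation decays as $|\tau|\to\infty$:

$$|q|^2=r\left(a+\frac{\mu\sin\mu y}{\varepsilon\cosh a\mu\tau-\cos\mu y}\right).$$

**Doubly localized wave ($k=0$).** The intensity tends to $ra$ in all directions:

$$|q|^2=r\left(a+\frac{2y}{y^2+a^2\tau^2+a^{-2}}\right).$$

The extreme values of the intensity are

$$r\Big[a\pm\big(a^{-2}+\varepsilon^2k^{-2}\sin^2ak\tau\big)^{-1/2}\Big].$$

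For the kink, this holds while $\cos ak\tau>0$. The ratio of the extremes varies with time, so no choice of amplitude, width and centre makes these waves self-similar.

As an example whose coefficients are smooth for all $t$, take

$$\sigma=-\frac38,\quad f=2t,\quad g=4t,\quad h=-\frac{4t}{1+t^2},\quad p=\frac{6t}{1+t^2}.$$

With $a=r=1$, $k=0$ and $\tau=1+t^2$, Eq. (22) becomes

$$q=\frac{1+x+i\tau}{\sqrt{1+x^2+\tau^2}}\;e^{5i\tau/4}.$$

This wave rises from the unit background and returns to it.

### 3.4 Closed-form pulses of arbitrary power

The same construction makes the pulses of Theorem 3(b) explicit when $\gamma\eta\ne0$. Take $\tau_0=0$ and put

$$r=-\frac{\sqrt3\,\operatorname{sgn}\eta}{2|\gamma|},\qquad s=-\frac{\eta r}2>0,\qquad L^2=\frac{2(s^2+\tau^2)}s.$$

For any $d>1$, the Gaussian beam and its integrated intensity

$$\Psi=\Big(\frac{2sr^2}\pi\Big)^{1/4}\frac{e^{-y^2/(4(s+i\tau))}}{\sqrt{s+i\tau}},\qquad D=d+\operatorname{sgn}(r)\operatorname{erf}\frac yL$$

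satisfy (16) and $D_{yy}=(s/\tau)D_\tau$. This is (17) with $\omega=G_0=0$ and $H=\eta/\tau$, and (18) holds with $v=2\gamma/\sigma$.

Formula (19) is therefore an asymmetric pulse with Gaussian tails. Its power is $|r|\ln\frac{d+1}{d-1}$, which takes every positive value.

### 3.5 Comparison with constant coefficients

Consider a similarity transformation

$$q=B(t)e^{i\chi(x,t)}\,\tilde q\big((x-X(t))/L(t),\,T(t)\big),$$

with $B>0$ and $\chi$ real. It multiplies $f$ by $1/(L^2T')$, both $h$ and $p$ by $B^2/(LT')$, and the quintic coefficient by $B^4/T'$. Thus it multiplies $H$ by $B^2L$ and $b$ by $B^4L^2$. A gauge transformation with constant parameter shifts $\gamma$ and leaves Eq. (3) unchanged. The ratio $H^2/b$ is therefore invariant under both.

An equation with constant coefficients has constant $H^2/b$, and Kundu's integrable family has $16b=3H^2$. In Sections 3.3 and 3.4, $b$ is a negative constant while $H^2$ is not constant. These transformations therefore take those equations neither to constant coefficients nor to the integrable family.

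## IV. Conclusions

Every bounded solution of Eq. (1) with intensity (4) comes from the profile equation (11) in one of three explicit cases, whatever its phase. The elliptic, solitary and rational waves of [14] form a subfamily of the first case. For $\sigma\ne0$, self-similar pulses exist for exactly two families of coefficients. Formula (22) adds three types of shape-changing wave, for coefficients beyond the reach of similarity transformations.

We have not classified waves of infinite power whose amplitude varies independently of their width, and we do not claim that (22) exhausts the shape-changing solutions. The stability of the new waves is also left open.
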